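\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title{On the Unbiased Estimation of the Wasserstein Distance between Normal Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Wasserstein distance is a standard measure for comparing two multivariate normal distributions. Its sample version is biased. A distribution--free unbiased estimator of this functional is known not to exist, while the question for normal data was left open. We show that the squared distance can be estimated without bias if and only if both sample sizes exceed the dimension. In this whole range, we construct the unbiased estimator of minimum variance. It is given by a finite sum of at most threefold integrals, whatever the dimension.
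\end{abstract}

\maketitle

Multivariate data sets are often compared through their means and covariances, for example in signal processing, medical imaging and machine learning. The squared Wasserstein distance between two normal distributions on $\mathbb{R}^p$ with means $\mu_1,\mu_2$ and positive definite covariances $\Sigma_1,\Sigma_2$ is~\cite{DL82,OP82}
\begin{equation}
d^2=|\mu_1-\mu_2|^2+\tr\Sigma_1+\tr\Sigma_2-2\tr(\Sigma_1\Sigma_2)^{1/2}.
\label{dist}
\end{equation}
It is also named after Bures and Fr\'echet. Evaluated on image features, it is the Fr\'echet inception distance by which generative models are commonly ranked~\cite{Heu17}. The parameters have to be inferred from two independent samples, whose sizes we write as $n+1$ and $m+1$. Let $\bar x_1,\bar x_2$ be the sample means and $W_1,W_2$ the centered scatter matrices. For normal data, these four quantities are independent, with $W_1\sim\cW(n,\Sigma_1)$ and $W_2\sim\cW(m,\Sigma_2)$. Here, $\cW(n,\Sigma)$ is the real Wishart distribution with $n$ degrees of freedom. An estimator is unbiased if its expectation exists and equals $d^2$ for all values of the parameters.

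Inserting the sample moments into Eq.~\eqref{dist} produces a bias which can reverse the ranking of two models~\cite{Bin18}. The available results on this problem are asymptotic. They comprise limit laws at fixed $p$~\cite{RMS16}, extrapolation in the sample size~\cite{CF20}, and estimators which are consistent when $p,n,m$ grow proportionally~\cite{TC19}. Exactly unbiased estimators are known for invariant polynomials in a covariance matrix~\cite{LM04,KV17}, which do not include the square root. Bi\'nkowski, Sutherland, Arbel and Gretton~\cite{Bin18} proved that no estimator of the functional~\eqref{dist} is unbiased for all distributions. Their argument uses mixtures, and they pointed out that it leaves the normal case undecided. We settle this case:

\emph{An unbiased estimator of $d^2$ exists if and only if $n\ge p$ and $m\ge p$. The estimator in Eqs.~\eqref{F} and~\eqref{est} below is then unbiased, has finite variance, and has the smallest variance among all unbiased estimators.}

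The proof has three parts. We expand the trace of a fractional matrix power in eigenfunctions of the Wishart average. We then show that this expansion can be divided twice by the eigenvalues. Finally, we rule out smaller samples. At no extra cost, we treat $\tr(\Sigma_1\Sigma_2)^s$ for any fixed $1/2\le s<1$.

Where does the difficulty lie? The eigenvalues $w=\diag(w_1,\ldots,w_p)$ of $W\sim\cW(n,\Sigma)$, $n\ge p$, have a joint density proportional to~\cite{Mui82}
\begin{multline}
(\det\Sigma)^{-n/2}\prod_j w_j^{(n-p-1)/2}\prod_{i<j}|w_i-w_j|\\
\times\int_{{\rm O}(p)}\exp\Bigl(-\tfrac12\tr\Sigma^{-1}OwO^T\Bigr)dO .
\label{jpdf}
\end{multline}
The integral transform with this kernel has to be inverted once for each sample. It is diagonalized by spherical functions, as used in Ref.~\cite{HKKR11} to deconvolve Wishart mixtures. Its eigenvalues, however, decay exponentially. An exact inversion thus requires precise control of the spectral expansion of the target. We will find an expansion with only one continuous parameter $\nu$ and decay $e^{-\pi\nu}$. Each sample uses up exactly half of this decay, so that powers of $\nu$ decide the question.

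We need the Legendre functions $Q_\alpha$ and $\cP_\nu=P_{-1/2+i\nu}$, $\nu\ge0$, and the classical formulae~\cite{Leb72,GR07}
\begin{gather}
\cP_\nu(\cosh\rho)=\int_0^\pi\bigl(e^{\rho}\cos^2\varphi+e^{-\rho}\sin^2\varphi\bigr)^{-\frac12+i\nu}\frac{d\varphi}{\pi},
\label{laplace}\\
\int_0^\infty\frac{\nu\tanh\pi\nu}{\nu^2+\alpha^2}\,\cP_\nu(x)\,d\nu=Q_{\alpha-1/2}(x),
\label{fock}\\
\int_1^\infty\frac{\cP_\nu(x)}{x+y}\,dx=\frac{\pi\,\cP_\nu(y)}{\cosh\pi\nu}.
\label{mehler}
\end{gather}
They hold for $|{\rm Im}\,\rho|<\pi/2$, for $\alpha>0$ and $x>1$, and for ${\rm Re}\,y>0$, respectively. The sign $\lesssim$ denotes an inequality up to a constant which depends only on $p,n,m,s$. For $x\ge1$, one has $|\cP_\nu(x)|\le\cP_0(x)\lesssim x^{-1/2}(1+\log x)$.

Let $C$ be a $p\times p$ matrix with positive eigenvalues $\Lambda_1,\ldots,\Lambda_p$, the largest of which we denote by $\|C\|$. For $z>0$ and $\rho\ge0$ we put $x=\cosh\rho$ and $t_\pm=ze^{\pm\rho}$. Our generating function is
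\begin{align}
Z(z,x)&=\frac{\det(1+zC)}{\sqrt{\det(1+t_+C)\det(1+t_-C)}}\nonumber\\
&=\prod_{l=1}^p\bigl(1+(x-1)q_l\bigr)^{-1/2},
\label{Z}
\end{align}
where $q_l=2z\Lambda_l/(1+z\Lambda_l)^2$. For $k=0,\ldots,p-2$ we also define
\begin{multline}
\Psi_k(z,x)=\prod_{l=1}^p\bigl[(1+t_+\Lambda_l)(1+t_-\Lambda_l)\bigr]^{-1/2}\\
\times\sum_{i\ne j}\frac{\Lambda_i\Lambda_j\,E_{k;i,j}(\Lambda)}{(1+t_+\Lambda_i)(1+t_-\Lambda_j)},
\label{Psi}
\end{multline}
with $E_{k;i,j}$ the $k$th elementary symmetric polynomial in the $\Lambda_l$, $l\ne i,j$. Both are building blocks of the supersymmetric reduction of real Wishart averages to twofold integrals in Ref.~\cite{RKG10}. In that language, $Z$ is an inverse square root of a superdeterminant with bosonic eigenvalues $t_\pm$ and fermionic eigenvalue $z$, and sums of the type~\eqref{Psi} result from the anticommuting variables.

On our surface $z^2=t_+t_-$, the two are linked by a differential equation. We have
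\begin{equation}
\sum_kz^{k+2}\Psi_k=Z\sum_{i\ne j}a_i^+a_j^- ,
\label{sumPsi}
\end{equation}
where $a_i^\pm=z\Lambda_i/[(1+z\Lambda_i)(1+t_\pm\Lambda_i)]$. Let $\tau=\log z$, and let $\zeta_i$ be the logarithm of the $i$th factor in Eq.~\eqref{Z}. Differentiation gives
\begin{gather*}
(\partial_\tau\pm\partial_\rho)\zeta_i=(1-e^{\pm\rho})a_i^\pm,\qquad
(\partial_\tau^2-\partial_\rho^2)\zeta_i=\frac{q_i}{2},\\
\frac{q_i}{2}-2(x-1)a_i^+a_i^-=\frac{q_i/2}{1+(x-1)q_i}=-\partial_x\zeta_i .
\end{gather*}
Since $(1-e^\rho)(1-e^{-\rho})=-2(x-1)$, the expression $(\partial_\tau^2-\partial_\rho^2+\partial_x)Z$ equals $-2(x-1)$ times the sum~\eqref{sumPsi}. With $\partial_\rho^2-\partial_x=(x-1)\partial_x(x+1)\partial_x$, this becomes
\begin{equation}
2\sum_kz^{k+2}\Psi_k=\partial_x(x+1)\partial_xZ-\frac{\partial_\tau^2Z}{x-1}.
\label{pde}
\end{equation}

We now take Mellin transforms in $z$,
\begin{equation}
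Y(x)=\int_0^\infty\frac{1-Z}{z^{s+1}}\,dz,\quad
H_k(x)=\int_0^\infty z^{k+1-s}\Psi_k\,dz,
\label{YH}
\end{equation}
and write $H=\sum_kH_k$. The inequalities $Z\le1$, $a_i^+\le1/x$ and $a_j^-\le\min(1,z\|C\|)$ yield
\begin{equation}
0\le H_k(x)\le H(x)\lesssim\|C\|^s/x .
\label{Hbound}
\end{equation}
The function $1-Z$ and its derivatives in $\tau$ and $x$ are $O(\min(z,1/z))$, locally uniformly in $x\ge1$. We may thus integrate Eq.~\eqref{pde} by parts and obtain
\begin{equation}
2H=-\bigl((x+1)Y'\bigr)'+\frac{s^2}{x-1}Y .
\label{ode}
\end{equation}
The desired trace is a boundary value,
\begin{equation*}
Y(1)=0,\qquad Y'(1)=\frac{\pi s}{\sin\pi s}\tr C^s .
\end{equation*}
For $x\to\infty$ we substitute $z=t/(2x)$. Then $(x-1)q_l$ is bounded by $t\Lambda_l$ and tends to it. Dominated convergence gives $(2x)^{-s}Y\to I$ and $(2x)^{-s}xY'\to sI$, where
\begin{equation*}
I=\int_0^\infty\bigl(1-\det(1+tC)^{-1/2}\bigr)\,t^{-s-1}dt .
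\end{equation*}

The function $G=Q_{s-1}-Q_s$ solves the homogeneous version of Eq.~\eqref{ode}, because the Legendre recurrence relations read
\begin{align*}
(x+1)G'&=-s(Q_{s-1}+Q_s),\\
(x-1)(Q_{s-1}+Q_s)'&=-sG .
\end{align*}
At $x=1$, it has the value $1/s$, and $G'$ diverges only logarithmically. At infinity, $(2x)^sG$ tends to $c=\sqrt\pi\,\Gamma(s)/\Gamma(s+\frac12)$, and $(2x)^sxG'$ tends to $-sc$. Hence
\begin{align*}
\int_1^\infty GH\,dx&=-\tfrac12\bigl[(x+1)(Y'G-YG')\bigr]_1^\infty\\
&=\frac{\pi}{\sin\pi s}\tr C^s-scI .
\end{align*}
By Eq.~\eqref{fock}, $\pi^{-1}\sin(\pi s)\,G=\int_0^\infty\omega(\nu)\cP_\nu\,d\nu$ with
\begin{equation}
\omega(\nu)=\frac{2s\sin\pi s}{\pi}\,
\frac{\nu\tanh\pi\nu}{[\nu^2+(s-\frac12)^2][\nu^2+(s+\frac12)^2]} .
\label{omega}
\end{equation}
The case $s=1/2$ follows by dominated convergence. The bound~\eqref{Hbound} allows us to interchange the integrations, and we find the expansion
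\begin{equation}
\tr C^s=K(C)+\sum_{k=0}^{p-2}\int_0^\infty\omega(\nu)J_k(\nu,C)\,d\nu
\label{expansion}
\end{equation}
in terms of the functions
\begin{align}
K(C)&=\frac{s\sqrt\pi\,I}{\Gamma(1-s)\Gamma(s+\frac12)},\nonumber\\
J_k(\nu,C)&=\int_1^\infty\cP_\nu(x)H_k(x)\,dx .
\label{KJ}
\end{align}
They satisfy $0\le K\lesssim\|C\|^s$ and $|J_k(\nu,C)|\le J_k(0,C)\lesssim\|C\|^s$.

Every term of this expansion is an eigenfunction of the Wishart average. We claim that, for $W\sim\cW(n,C)$ with $C$ positive definite and $n\ge p$,
\begin{align}
\E K(W)&=\kappa_nK(C),\nonumber\\
\E J_k(\nu,W)&=\gamma_{n-k}(\nu)J_k(\nu,C),
\label{eigen}
\end{align}
where $\kappa_n=2^s\Gamma(\frac n2+s)/\Gamma(\frac n2)$ and
\begin{equation}
\gamma_N(\nu)=\frac{2^s\,\bigl|\Gamma\bigl(\frac12(N+s-\frac12+i\nu)\bigr)\bigr|^2}
{\Gamma(\frac N2)\,\Gamma(\frac{N-1}{2})}.
\label{gamma}
\end{equation}
For a standard normal vector $v$ we have $\det(1+tC)^{-1/2}=\E\exp(-t\,v^TCv/2)$, and therefore $K(C)=\E(v^TCv)^s/\kappa_1$. Given $v$, the variable $v^TWv$ is distributed as $(v^TCv)\chi^2_n$. This proves the first relation.

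For the second one, let $R$ be a $p\times(k+2)$ standard normal matrix, $M=R^TCR$, and $B$ the leading $2\times2$ block of $M$. Let $T$ be $\diag(t_+,t_-)$ conjugated by a rotation through the angle $\varphi\in[0,\pi)$. Then
\begin{equation}
k!\,\Psi_k(z,x)=\E\bigl[e^{-\tr TB/2}\det M\bigr].
\label{gauss}
\end{equation}
Indeed, by invariance we may take $C$ and $T$ diagonal. The exponential yields the product in Eq.~\eqref{Psi} and changes the variances in the first two columns of $R$ to $1/(1+t_\pm\Lambda_l)$. We expand $\det M$ by the Cauchy--Binet formula. The mean square of a minor of $R$ is the permanent of its variances, which gives $k!$ times the sum in Eq.~\eqref{Psi}.

The measure $d\mu(T)=dz\,dx\,d\varphi/(\pi z)$ is invariant under all congruences $T\to ATA^T$. We put $u=k+2-s$ and $x_B=\tr B/(2\sqrt{\det B})$, and substitute $T\to B^{-1/2}TB^{-1/2}$. The argument of $\cP_\nu$ becomes $xx_B+\sqrt{(x^2-1)(x_B^2-1)}\cos2\varphi$, up to a shift of $\varphi$. By the product formula for Legendre functions~\cite{GR07}, the average over $\varphi$ is $\cP_\nu(x)\cP_\nu(x_B)$. Thus
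\begin{equation*}
\int e^{-\tr TB/2}z^u\cP_\nu(x)\,d\mu(T)=c_k(\nu)\frac{\cP_\nu(x_B)}{(\det B)^{u/2}},
\end{equation*}
with the finite constant $c_k(\nu)=\Gamma(u)\int_1^\infty x^{-u}\cP_\nu(x)\,dx$. According to Eq.~\eqref{laplace}, $\cP_\nu(x_B)$ is the average of $(B_{11}/\sqrt{\det B})^{-1/2+i\nu}$ over the rotations of the first two columns of $R$. These preserve $\det M$ and the law of $R$. We conclude that
\begin{equation}
J_k(\nu,C)=\frac{c_k(\nu)}{k!}\,\E\bigl[D_1^aD_2^bD_3\cdots D_{k+2}\bigr],
\label{pivots}
\end{equation}
where $D_j$ is the ratio of the leading principal minors of $M$ of orders $j$ and $j-1$, and
\begin{equation*}
a=\tfrac12\bigl(s-k-\tfrac12+i\nu\bigr),\qquad b=\tfrac12\bigl(s-k+\tfrac12-i\nu\bigr).
\end{equation*}
All interchanges are justified by the case $\nu=0$, in which the integrands are positive and dominate the others.

We now replace $C$ by $W$. Given $R$, we have $R^TWR\sim\cW(n,M)$. By the Bartlett decomposition~\cite{Mui82}, each $D_j$ is then multiplied by an independent $\chi^2_{n-j+1}$ variable. The average~\eqref{pivots} acquires the factor
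\begin{equation*}
2^{a+b}\,\frac{\Gamma(\frac n2+a)\Gamma(\frac{n-1}2+b)}{\Gamma(\frac n2)\Gamma(\frac{n-1}2)}\,
\frac{(n-2)!}{(n-k-2)!}.
\end{equation*}
It equals $\gamma_{n-k}(\nu)$ by the duplication formula, which proves Eq.~\eqref{eigen}.

We turn to two samples with $n,m\ge p$. The product $W_1W_2$ has the same eigenvalues as $X=W_2^{1/2}W_1W_2^{1/2}$. Given $W_2$, this matrix has the law $\cW(n,W_2^{1/2}\Sigma_1W_2^{1/2})$. The covariance of this law has, in turn, the eigenvalues of $\Sigma_1^{1/2}W_2\Sigma_1^{1/2}\sim\cW(m,\Sigma_1^{1/2}\Sigma_2\Sigma_1^{1/2})$. Thus Eq.~\eqref{eigen} applies twice, and we are led to
\begin{equation}
F_s=\frac{K(W_1W_2)}{\kappa_n\kappa_m}
+\sum_{k=0}^{p-2}\int_0^\infty\frac{\omega(\nu)J_k(\nu,W_1W_2)}{\gamma_{n-k}(\nu)\gamma_{m-k}(\nu)}\,d\nu
\label{F}
\end{equation}
as an estimator of $\tr(\Sigma_1\Sigma_2)^s$. Our estimator of the squared distance is
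\begin{equation}
\widehat{d^2}=|\bar x_1-\bar x_2|^2+\frac{\tr W_1}{n+1}+\frac{\tr W_2}{m+1}-2F_{1/2}.
\label{est}
\end{equation}

We have to show that the integrals in Eq.~\eqref{F} converge. The function
\begin{equation*}
\delta(y,y')=\frac{|y-y'|}{y+y'}=\tanh\frac{|\log y-\log y'|}{2}
\end{equation*}
is a metric on the positive axis. For $C$ with distinct eigenvalues we put $\delta_{il}=\delta(\Lambda_i,\Lambda_l)$, $\eta=1/(2p)$ and
\begin{equation*}
U(C)=\sum_{i=1}^p\prod_{l\ne i}\delta_{il}^{\,\eta-1}\ \ge1 .
\end{equation*}
The decisive estimate is
\begin{equation}
|J_k(\nu,C)|\lesssim(1+\nu)^{7/2}e^{-\pi\nu}\,\|C\|^s\,U(C),
\label{decay}
\end{equation}
in which the power of $\nu$ does not grow with $p$.

To prove it, we may assume $\nu\ge1$ and set $\varepsilon=1/\nu$. For $y>0$ and $|\vartheta|\le\pi-\varepsilon$, we have
\begin{equation*}
\frac{|1+ye^{i\vartheta}|}{1+y}\ge\max\Bigl(\cos\frac\vartheta2,\,\delta(1,y)\Bigr),\qquad
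\cos\frac\vartheta2\ge\frac\varepsilon3 .
\end{equation*}
Given $t>0$, let $\Lambda_i$ be an eigenvalue nearest to $1/t$ in the metric $\delta$. The triangle inequality gives $\delta(1,t\Lambda_l)\ge\delta_{il}/2$ for all $l\ne i$. Therefore
\begin{equation*}
\prod_l\frac{1+t\Lambda_l}{|1+te^{i\vartheta}\Lambda_l|}
\le\frac3\varepsilon\prod_{l\ne i}\Bigl(\frac3\varepsilon\Bigr)^{\eta}\Bigl(\frac2{\delta_{il}}\Bigr)^{1-\eta}
\lesssim\frac{U}{\varepsilon^{3/2}} .
\end{equation*}
We insert $\rho=r+i\vartheta$ into Eq.~\eqref{Psi}. The square root of this bound enters once for $t_+$ and once for $t_-$, and the two remaining denominators cost at most $(3/\varepsilon)^2$. It follows that $H_k(\cosh\rho)$ is even and holomorphic in the strip $|{\rm Im}\,\rho|<\pi$. Hence $H_k$ is holomorphic in $\mathbb{C}\setminus(-\infty,-1]$, and Eq.~\eqref{Hbound} yields
\begin{equation}
|H_k(\cosh(r+i\vartheta))|\lesssim\frac{\|C\|^s\,U}{\varepsilon^{7/2}\cosh r},
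\quad|\vartheta|\le\pi-\varepsilon .
\label{Hcomplex}
\end{equation}

We apply Cauchy's formula in the image of this smaller strip. Its boundary is the curve $-y$ with $y=\cosh(r+i\varepsilon)$, $r\in\mathbb{R}$. The closing arcs do not contribute, by Eq.~\eqref{Hcomplex}. With the appropriate orientation, we find for $x\ge1$
\begin{equation*}
H_k(x)=\frac1{2\pi i}\int\frac{H_k(-y)}{x+y}\,dy .
\end{equation*}
On the curve we have $|dy|\le\cosh r\,dr$ and $|x+y|\ge(x+\cosh r)\cos1$. As $\cP_0(\cosh r)$ is integrable in $r$, Eq.~\eqref{mehler} at $\nu=0$ shows that we may integrate over $x$ first. This gives
\begin{equation*}
J_k(\nu,C)=\frac1{2i\cosh\pi\nu}\int H_k(-y)\,\cP_\nu(y)\,dy .
\end{equation*}
For $\rho=r+i\varepsilon$, the bracket in Eq.~\eqref{laplace} has an argument of size at most $\varepsilon$. Its modulus is at least $\cos\varepsilon$ times its value at $\rho=r$. Since $\nu\varepsilon=1$, we get $|\cP_\nu(y)|\lesssim\cP_0(\cosh r)$. Together with Eq.~\eqref{Hcomplex}, this proves Eq.~\eqref{decay}.

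Stirling's formula gives $\gamma_N(\nu)\gtrsim(1+\nu)^{N+s-3/2}e^{-\pi\nu/2}$. All indices $N$ in Eq.~\eqref{F} are at least two, so the exponent is at least one. Moreover, $\omega(\nu)\lesssim(1+\nu)^{-3}$. The exponentials cancel, and the integrands in Eq.~\eqref{F} are bounded by a constant times
\begin{equation}
(1+\nu)^{-3/2}\,\|X\|^s\,U(X).
\label{majorant}
\end{equation}
Thus $F_s$ is well defined whenever the eigenvalues of $X$ are distinct, which is almost surely the case.

Level repulsion makes this majorant square integrable. All we need to know about the group integral in Eq.~\eqref{jpdf} is that it decreases in each $w_j$. This remains true after averaging over the covariance with the weight $(\det\Sigma)^{-n/2}$, and hence applies to the eigenvalues $w_j$ of $X$. We pass to $\ell_j=\log w_j$ and write $\|X\|^{2s}$ times the density of $\ell\in\mathbb{R}^p$ as $g(\ell)V(\ell)$, with $V=\prod_{i<j}\delta(w_i,w_j)$. Then $g$ is a decreasing function multiplied by
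\begin{equation*}
\bigl(\max_jw_j\bigr)^{2s}\prod_jw_j^{(n-p+1)/2}\prod_{i<j}(w_i+w_j).
\end{equation*}
Consequently, $g(\ell)\lesssim g(\ell-h)$ for all $h$ in the cube $[0,1]^p$.

For each $\ell$, the entries of $\ell-h$ are at least $1/(2p^2)$ apart on at least half of the cube. Hence $\int V(\ell-h)\,dh\gtrsim1$ and
\begin{equation*}
\int g\,d\ell\lesssim\iint(gV)(\ell-h)\,dh\,d\ell=\E\|X\|^{2s}<\infty .
\end{equation*}
On the other hand, $VU^2\le p\sum_i\prod_{l\ne i}\delta_{il}^{\,2\eta-1}$. Integrating the $i$th term over the $h_l$ with $l\ne i$ first, we see that $\int(VU^2)(\ell+h)\,dh\lesssim1$ uniformly in $\ell$. Therefore
\begin{equation*}
\E\bigl[\|X\|^{2s}U(X)^2\bigr]=\iint(gVU^2)(\ell+h)\,dh\,d\ell\lesssim\int g\,d\ell .
\end{equation*}

By Eq.~\eqref{majorant}, $F_s$ thus has finite variance, and its expectation may be taken under the integral. Equations~\eqref{eigen} and~\eqref{expansion} yield
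\begin{equation}
\E F_s=\tr(\Sigma_1\Sigma_2)^s .
\end{equation}
The first three terms in Eq.~\eqref{est} have the total expectation $|\mu_1-\mu_2|^2+\tr\Sigma_1+\tr\Sigma_2$. The estimator~\eqref{est} is therefore unbiased. It is a function of the complete sufficient statistic $(\bar x_1,W_1,\bar x_2,W_2)$. By the Lehmann--Scheff\'e theorem~\cite{LC98}, it has minimum variance for all parameters, and it is almost surely the only unbiased estimator with this property.

It remains to exclude smaller samples. By symmetry, let $n<p$, and suppose that $d^2$ has an unbiased estimator. We fix $\mu_2=0$, $\Sigma_2=1$ and average over the second sample. The squared length of one observation estimates $|\mu_1|^2+\tr\Sigma_1$, so we obtain an unbiased estimator $f$ of $\tr\Sigma_1^s$ with $s=1/2$. The first sample is linearly equivalent to a pair $(\bar x_1,L)$. Here, $L$ is a $p\times n$ matrix, independent of $\bar x_1$, with independent centered normal columns of covariance $\Sigma_1$.

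The normal location family is complete. For fixed $\Sigma_1$, the average of $f(\bar x_1,L)$ over $L$ therefore converges absolutely and equals $\tr\Sigma_1^s$ for almost every $\bar x_1$. We choose one $\bar x_1$ for which this holds for all $\Sigma_1$ with rational entries. Dominated convergence then gives
\begin{equation}
\frac{\tr\Theta^{-s}}{(\det\Theta)^{n/2}}=\int f(\bar x_1,L)\,e^{-\tr\Theta LL^T/2}\,\frac{dL}{(2\pi)^{np/2}}
\label{laplacetr}
\end{equation}
for all positive definite $\Theta=\Sigma_1^{-1}$. Let $\cD_j$ be the leading $j\times j$ minor of the symmetric matrix of derivatives with entries $\partial/\partial\Theta_{ii}$ on the diagonal and $\frac12\partial/\partial\Theta_{il}$ off it. Since $LL^T$ has rank at most $n$, the operator $\cD_{n+1}$ annihilates the right hand side. For the same reason, it annihilates $(\det\Theta)^{-n/2}$.

We apply $\cD_{n+1}$ to the left hand side at the diagonal matrix whose entry $\theta=\Theta_{n+1,n+1}$ equals $t>1$ and whose other diagonal entries equal one. Near this point, $\tr\Theta^{-s}$ is the sum of the contour integrals of $y^{-s}\tr(y-\Theta)^{-1}/(2\pi i)$ around $1$ and around $t$. The second one is $\lambda^{-s}$, where $\lambda$ is the largest eigenvalue. By the residue theorem, the result has the form
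\begin{equation}
t^{-n/2}\bigl(r_1(t)+t^{-s}r_2(t)\bigr)
\label{rational}
\end{equation}
with rational functions $r_1$ and $r_2$, the latter stemming from $\lambda^{-s}$.

Only the leading block of size $n+1$ is varied. Let $\Theta'$ be its leading $n\times n$ block and $\xi$ the off--diagonal part of its last column. Then
\begin{equation*}
\lambda^{-s}=\theta^{-s}-s\,\theta^{-s-1}\xi^T(\theta-\Theta')^{-1}\xi+O(|\xi|^4).
\end{equation*}
The operator $\cD_{n+1}$ is at most of second order in $\xi$, so the terms containing $\xi$ contribute $O(t^{-2})$ to $r_2$ as $t\to\infty$. It is of first order in $\theta$, with coefficient $\cD_n$. The first term thus gives
\begin{equation*}
-s\,t^{-s-1}\cD_n(\det\Theta)^{-n/2}=-s\,n!\,\bigl(-\tfrac12\bigr)^n\,t^{-s-1-n/2},
\end{equation*}
where $n!$ is the mean square determinant of an $n\times n$ standard normal matrix. Hence $r_2\ne0$. As $t^{-s}$ is not rational, the expression~\eqref{rational} cannot vanish identically. This contradicts Eq.~\eqref{laplacetr} and completes the proof.

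Two special cases with $s=1/2$ provide independent checks. For $p=1$, the sum in Eq.~\eqref{F} is empty, and $F_{1/2}=\sqrt{W_1W_2}/(\kappa_n\kappa_m)$ is the product of the classical unbiased estimators of two standard deviations. For $p=2$ and $C=1$, one finds $K=\pi/2$, $H_0=\pi(2x+2)^{-3/2}$ and $J_0=\pi\nu/\sinh\pi\nu$. The expansion~\eqref{expansion} then reduces to the tabulated integral~\cite{GR07}
\begin{equation*}
\int_0^\infty\frac{d\nu}{(1+\nu^2)\cosh\pi\nu}=2-\frac\pi2 .
\end{equation*}

To summarize, the squared Wasserstein distance between two normal distributions can be estimated without bias precisely when both sample covariance matrices are almost surely invertible. The optimal estimator requires only the sample means, two traces and the eigenvalues of $W_1W_2$. It rests on the expansion~\eqref{expansion}, which reduces the deconvolution of real Wishart noise to one finite sum and one spectral integral. If $\Sigma_2$ is known, the same proof applies to Eq.~\eqref{F} with $W_2$ replaced by $\Sigma_2$ and the factors carrying $m$ omitted. Since $d^2$ can vanish, every unbiased estimator, including ours, takes negative values with positive probability. In view of Ref.~\cite{Bin18}, an assumption on the distribution, such as normality, cannot be avoided.

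\end{document}
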